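\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{NP}{Naimark's problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cstar}{$\mathrm{C}^\ast$}
\newcommand{\Cs}{\mathrm{C}^\ast}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\renewcommand{\phi}{\varphi}

\title{Automorphism groups of counterexamples to Naimark's problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

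\begin{document}

\begin{abstract}
Naimark asked whether the algebras of compact operators are the only \cstar-algebras with a single irreducible representation, and counterexamples are now known to exist in \textsf{ZFC}. An automorphism of such an algebra fixes every class of pure states. On a separable simple unital \cstar-algebra this would force the automorphism to be inner, by a theorem of Kishimoto. Farah--Hirshberg and Vaccaro asked whether a counterexample to Naimark's problem can have an outer automorphism at all. We prove in \textsf{ZFC} that every countable group is the outer automorphism group of a unital nuclear counterexample, whose trace space can be any metrizable Choquet simplex. We also construct a simple unital nuclear \cstar-algebra with an outer automorphism which is inner in the bidual.
\end{abstract}

\maketitle

\section{Introduction}

All irreducible representations of the algebra $K(H)$ of compact operators are unitarily equivalent. In 1951 Naimark \cite{naimark} asked about the converse.

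\begin{NP}
Must a \cstar-algebra whose irreducible representations are all unitarily equivalent be isomorphic to some $K(H)$?
\end{NP}

The answer is positive for separable algebras \cite{rosenberg}. Akemann and Weaver \cite{AW} obtained the first counterexamples from Jensen's principle $\diamondsuit$. Under the same axiom, Farah and Hirshberg \cite{FH} built counterexamples with only inner automorphisms, and Vaccaro \cite{vaccaro} realized every metrizable Choquet simplex as the trace space of a counterexample. Calder\'on and Farah \cite{CF} weakened the set-theoretic hypothesis. In 2026 it was removed by Tanaka \cite{tanaka} and, with a different construction, in \cite{openai}.

This paper is about the symmetries of these algebras. For separable simple \cstar-algebras, outer automorphisms are always detected by irreducible representations. More precisely, Kishimoto proved in \cite[Theorem 2.1]{outer} that such an automorphism moves some pure state to an inequivalent one. In a counterexample to Naimark's problem there is no inequivalent state to move to. This led Farah and Hirshberg \cite[Section 1]{FH} to ask whether a counterexample can have an outer automorphism. The question is repeated in the last section of \cite{vaccaro}, along with the problem of whether Kishimoto's theorem holds without separability. As far as we know, the question was open even under $\diamondsuit$.

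Our main result answers it, and it determines which countable groups occur. We write $\Out(A)$ for the group of automorphisms of $A$ modulo the inner ones. All results in this paper are proved in \textsf{ZFC}.

\begin{mainthm}\label{thm:1}
For every countable group $G$ and every metrizable Choquet simplex $X$ there is a unital nuclear counterexample to Naimark's problem $A$ such that $\Out(A)\cong G$ and the trace space of $A$ is affinely homeomorphic to $X$.
\end{mainthm}

More generally, the action of $\Out(A)$ on the set $\widehat A$ of classes of irreducible representations can be prescribed.

\begin{mainthm}\label{thm:2}
Let $G$ be a countable group and $\Omega$ a non-empty countable $G$-set. Let $\alpha^D$ be an action of $G$ on a separable simple unital \cstar-algebra $D$ which fixes some pure state. Then there are a \cstar-algebra $A$ containing $D$ unitally and an action $\alpha$ of $G$ on $A$ extending $\alpha^D$ such that
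\begin{enumerate}
\item $A$ is simple, has density character $2^{\aleph_0}$, and is nuclear if $D$ is,
\item $\alpha$ induces an isomorphism of $G$ onto $\Out(A)$, and $A$ has no antiautomorphisms,
\item $\widehat A$ and $\Omega$ are isomorphic $G$-sets,
\item the restriction map $T(A)\to T(D)$ is an affine homeomorphism.
\end{enumerate}
\end{mainthm}

To deduce theorem \ref{thm:1}, let $\Omega$ be a point, let $D$ be a simple unital AF algebra with trace space $X$ (see \cite{blackadar}), and let $\alpha^D$ be trivial.

Theorem \ref{thm:1} shows that Kishimoto's theorem fails for nonseparable algebras. One could still hope to detect outer automorphisms by using all representations rather than the irreducible ones. A separate and much shorter construction rules this out.

\begin{mainthm}\label{thm:3}
There is a simple unital nuclear \cstar-algebra $A$ with an outer automorphism of order two which is implemented by a unitary of $A^{**}$.
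\end{mainthm}

The proof of theorem \ref{thm:2} starts from Tanaka's idea in \cite{tanaka}. One fixes a pure state $\omega$ of a separable algebra $C$ and, for a pure state $\phi$ in each of the other classes, adjoins a unitary $L$ which moves $\phi$ to $\omega$ and is otherwise controlled by $C$. This cannot be done equivariantly as it stands. If $\alpha_g$ fixes the classes of $\phi$ and $\omega$, then $L$ and $\alpha_g(L)$ join the same two classes, and in general $\omega$ then acquires several extensions. The main new step (lemma \ref{lemma:split}) splits any class into a compact family of classes on which its stabilizer acts freely. After this step the unitaries can be chosen one orbit at a time.

Classes with trivial stabilizer can be split or left alone as we please, and we use this freedom to destroy all unwanted automorphisms. The obstruction we use, a state with one extension sent to a state with several, is due to Farah and Hirshberg \cite{FH}.

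Section \ref{sctn:prelim} contains the preliminaries. In section \ref{sctn:main} we reduce theorem \ref{thm:2} to two lemmas on separable algebras, which are proved in sections \ref{sctn:link} and \ref{sctn:split}. Theorem \ref{thm:3} is proved in section \ref{sctn:bidual}, which is independent of the rest. Section \ref{sctn:final} contains some remarks and questions.

\section{Preliminaries}\label{sctn:prelim}

\subsection{\cstar-algebras}
Let $N$ be a unital \cstar-algebra. Its pure states and its tracial states form the spaces $P(N)$ and $T(N)$, with the weak* topology. We write $(\pi_\phi,H_\phi,\xi_\phi)$ for the GNS triple of a state $\phi$ and, if $\phi$ is pure, $[\phi]\in\widehat N$ for the class of $\pi_\phi$. We write $\phi\sim\psi$ if $[\phi]=[\psi]$, that is, if $\psi=\phi\circ\Ad(u)$ for a unitary $u\in N$. An action $\alpha$ of $G$ on $N$ induces the action $g[\phi]=[\phi\circ\alpha_g^{-1}]$ on $\widehat N$. A representation is \emph{diffuse} if it has no irreducible subrepresentation.

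For $\phi\in P(N)$ let
\[
R_\phi=\set{x\in N:\phi(xx^*)=0},\qquad J_\phi=R_\phi\cap R_\phi^*.
\]
Then $J_\phi$ is a hereditary subalgebra and $R_\phi=\overline{J_\phi N}$. Given a representation $\sigma$ of $N$ on $K$, let
\[
V_\phi=(\sigma(R_\phi)K)^\perp .
\]
We use the following standard facts (see \cite[Chapter 3]{ped}). The unit vectors of $V_\phi$ are exactly those which induce the state $\phi$. An approximate unit of $J_\phi$ converges strongly to the projection onto $V_\phi^\perp$. The $\pi_\phi$-isotypic part of $\sigma$ can be written as $H_\phi\otimes V_\phi$, with $V_\phi$ identified with $\xi_\phi\otimes V_\phi$. In particular $V_\phi=0$ if and only if $\sigma$ does not contain $\pi_\phi$.

We also need two consequences of the Kadison transitivity theorem.
\begin{enumerate}
\item[(K1)] If $\pi$ is irreducible and $\xi,\zeta$ are unit vectors, there is a self-adjoint $y\in N$ such that $\norm y\le2\norm{\xi-\zeta}$, the span of $\xi$ and $\zeta$ is $\pi(y)$-invariant, and $\pi(e^{iy})\xi=\zeta$.
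\item[(K2)] If $\phi$ is pure, then $\dist(x,R_\phi)=\phi(xx^*)^{1/2}$ for all $x\in N$.
\end{enumerate}

\subsection{Baire category}
If $N$ is separable, then $P(N)$ is a Polish space.

\begin{proposition}\label{prop:baire}
Let $N$ be separable, simple, unital and infinite-dimensional.
\begin{enumerate}
\item Every non-empty subset of $P(N)$ closed under $\sim$ is dense.
\item If $\theta$ is an outer automorphism or an antiautomorphism of $N$, then the set $\set{\psi\in P(N):\psi\circ\theta\not\sim\psi}$ is a dense $G_\delta$.
\item Every comeager subset of $P(N)$ contains $2^{\aleph_0}$ pairwise inequivalent states.
\end{enumerate}
\end{proposition}

\begin{proof}
Every pure state is a limit of vector states of any given faithful representation \cite[3.4.1]{dixmier}, which gives (1).

Pure states at distance less than $2$ are equivalent. Hence $\phi\sim\psi$ if and only if $\norm{\phi-\psi\circ\Ad(u)}\le1$ for some $u$ in a fixed countable dense set of unitaries, and $\sim$ is an $F_\sigma$ relation. The set in (2) is therefore a $G_\delta$, and it is closed under $\sim$. It is non-empty by \cite[Theorem 2.1]{outer} for automorphisms and by \cite[Lemma 2.4]{FH} for antiautomorphisms. Thus (2) follows from (1).

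By Glimm's theorem \cite{glimm} there is more than one class, so each class is an $F_\sigma$ with dense complement, hence meager. Now (3) follows from the theorems of Kuratowski--Ulam and Mycielski \cite[8.41 and 19.1]{kechris}.
\end{proof}

\subsection{The starting algebra}
Until the end of section \ref{sctn:split} we fix $G$, $\Omega$, $D$ and $\alpha^D$ as in theorem \ref{thm:2}, together with an invariant pure state $\phi_D$ of $D$.

For $g\in G\setminus\set1$ let $m_g$ be the order of $g$ if it is finite, and let $m_g=2$ otherwise. Consider the disjoint union of the $G$-sets $\Omega\times\set{0,1}$ and $G/\langle g^{m_g}\rangle$, for $g\ne1$. We partition it into finite \emph{blocks}, namely the sets $\set o\times\set{0,1}$ and the fibres of the maps $G/\langle g^{m_g}\rangle\to G/\langle g\rangle$. Since $G$ permutes the blocks, we get an action $\gamma$ of $G$ on
\[
Q=\bigotimes_{b\text{ block}}B(\ell_2(b)).
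\]
The diagonal subalgebra $\Delta\subseteq Q$ is commutative and invariant. Each $g\neq 1$ cyclically permutes the $m_g$ points of the block over the coset $\langle g\rangle$. Hence there is a unitary $v_g\in\Delta$ such that
\begin{equation}\label{eq:eigen}
\gamma_g(v_g)=\lambda_gv_g,\qquad\lambda_g\in\C\setminus\set1 .
\end{equation}
Let
\[
C=D\otimes\bigotimes_{k\in\N}Q,\qquad\alpha=\alpha^D\otimes\bigotimes_{k\in\N}\gamma,
\]
and let $\iota_k:Q\to C$ be the inclusion of the $k$-th factor. The algebra $C$ is separable, simple, unital and infinite-dimensional. The maps $\iota_k$ are equivariant, and $\norm{[\iota_k(a),c]}\to0$ for all $a\in Q$ and $c\in C$.

For $o\in\Omega$ we define a pure product state $\omega_o$ of $C$. On $D$ it is $\phi_D$. In each copy of $Q$, it is given by the basis vector $(o,1)$ on the block $\set o\times\set{0,1}$, by the basis vector $(o',0)$ on $\set{o'}\times\set{0,1}$ for $o'\ne o$, and by the normalized constant vector on every other block. Then
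\[
\omega_o\circ\alpha_g^{-1}=\omega_{go}.
\]
These states are pairwise inequivalent, since any two are separated by a central sequence of projections.

Let $M=(1-z)C^{**}$, where $z$ is the supremum of the minimal projections of $C^{**}$. The normal representations of $M$ correspond to the diffuse representations of $C$. Let $\tau$ be the trace of $\bigotimes_kQ$. The state $\rho=\phi_D\otimes\tau$ generates a type II factor, so $M\ne0$. We identify $C$ with its image in $M$, and we extend automorphisms of $C$ to $M$ without changing their names. For every $\phi\in P(C)$, an approximate unit of $J_\phi$ converges strongly to $1$ in $M$. All the algebras that we construct will lie between $C$ and $M$.

\begin{lemma}\label{lemma:outer}
If $g\ne1$, no unitary of $M$ implements $\alpha_g$ on $C$.
\end{lemma}

\begin{proof}
Suppose that $u$ does, and let $x_k=\iota_k(v_g)$. The seminorm $\norm x_\rho=\rho(x^*x)^{1/2}$ on $M$ is invariant under left and right multiplication by $x_k$, and $C$ is dense in $M$ for it. Hence $\norm{[u,x_k]}_\rho\to0$. On the other hand $ux_k=\lambda_gx_ku$, so that $\norm{[u,x_k]}_\rho=|\lambda_g-1|$ for all $k$.
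\end{proof}

\subsection{Regular extensions}

\begin{definition}
Let $S\subseteq\widehat C$. A \cstar-algebra $N\subseteq M$ is \emph{regular off $S$} if there is a finite chain of \cstar-algebras
\[
C=N_0\subseteq N_1\subseteq\dots\subseteq N_n=N
\]
with the following property. Each $N_{i+1}$ is generated by $N_i$ and a self-adjoint set of elements $x$, for each of which there is $\phi\in P(C)$ with $[\phi]\in S$ and $xJ_\phi\subseteq N_i$.

A representation of $C$ \emph{avoids} $S$ if it has no irreducible subrepresentation with class in $S$.
\end{definition}

\begin{lemma}\label{lemma:regular}
Let $N$ be regular off $S$.
\begin{enumerate}
\item Let $\sigma$ be a representation of $N$, and let $K_0$ be a closed $\sigma(C)$-invariant subspace on which $\sigma|_C$ avoids $S$. Then $K_0$ reduces $\sigma$, and $\sigma(N)$ and $\sigma(C)$ generate the same von Neumann algebra on $K_0$. Moreover, the action of $N$ on $K_0$ is determined by that of $C$.
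\item A state of $C$ whose GNS representation avoids $S$ has a unique extension to a state of $N$.
\item $N$ is simple.
\item The only automorphism of $N$ which fixes $C$ pointwise is the identity.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $x$ be one of the generators of $N_{i+1}$, with $xJ_\phi\subseteq N_i$, and let $(e_m)$ be an approximate unit of $J_\phi$. Then $\sigma(e_m)\to1$ strongly on $K_0$, so
\[
\sigma(x)\zeta=\lim_m\sigma(xe_m)\zeta\qquad(\zeta\in K_0).
\]
Since $xe_m\in N_i$, (1) follows by induction on $i$. To get (2), apply (1) to the GNS representation of an extension and the subspace generated by $C$ and the cyclic vector.

Let $I$ be a proper closed ideal of $N$, so that $I\cap C=0$. If $\psi$ is a normal state of $M$, then $\psi|_C$ extends to a state of $N$ which vanishes on $I$. The GNS representation of $\psi|_C$ is diffuse, so this extension is $\psi|_N$ by (2). Thus all normal states of $M$ vanish on $I$, and $I=0$.

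Finally, if an automorphism $\theta$ fixes $N_i$ pointwise, then $\theta(x)e_m=\theta(xe_m)=xe_m$. As $e_m\to1$ strongly in $M$, we get $\theta(x)=x$, and (4) follows by induction.
\end{proof}

\section{The automorphism group of a counterexample to Naimark's problem}\label{sctn:main}

In this section we prove theorem \ref{thm:2} from the next two lemmas. The first one provides the unitaries which make two pure states equivalent. For the \textsf{CAR} algebra, Tanaka \cite{tanaka} builds such unitaries by matching two decreasing sequences of projections. We need a version which does not rely on projections.

\begin{lemma}\label{lemma:link}
Let $N$ be a separable simple unital \cstar-algebra and let $\phi,\psi\in P(N)$. There is a sequence $(w_n)$ of unitaries of $N$ such that
\begin{enumerate}
\item for every $x\in R_\phi$, the sequence $(w_nx)$ converges in norm to an element of $R_\psi$,
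\item for every $x\in R_\psi$, the sequence $(w_n^*x)$ converges in norm to an element of $R_\phi$.
\end{enumerate}
\end{lemma}

For the second lemma, let $\phi\in P(C)$ and let $G_\phi$ be the stabilizer of $[\phi]$. For every $g\in G_\phi$ choose a unitary $c_g\in C$ such that the automorphism
\[
\beta_g=\Ad(c_g)\circ\alpha_g
\]
fixes $\phi$. Note that $\beta_g(J_\phi)=J_\phi$.

\begin{lemma}\label{lemma:split}
There is a separable \cstar-algebra $E\subseteq M$, containing $1$ and containing $J_\phi$ as an ideal, such that
\begin{enumerate}
\item $E/J_\phi$ is commutative and has at least two characters,
\item $\beta_g(E)=E$ for all $g\in G_\phi$,
\item if $g\in G_\phi\setminus\set1$, then no character of $E/J_\phi$ is fixed by $\beta_g$.
\end{enumerate}
\end{lemma}

\subsection{Splitting the classes}
Let $\mathcal R=\set{[\omega_o]:o\in\Omega}$ and $\mathcal I=\widehat C\setminus\mathcal R$. In each $G$-orbit of $\mathcal I$ choose a class $j=[\phi_j]$, and apply lemma \ref{lemma:split} to $\phi_j$ to get $E_j$. For each other class $j'$ in the orbit, choose one $g$ with $j'=gj$ and set $\phi_{j'}=\phi_j\circ\alpha_g^{-1}$ and $E_{j'}=\alpha_g(E_j)$. After conjugating the automorphisms $\beta_h$ by $\alpha_g$, the conclusions of lemma \ref{lemma:split} hold for $\phi_{j'}$ and $E_{j'}$.

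We write $J_j=J_{\phi_j}$ and $C_j=\Cs(C,E_j)$. If $g$ fixes $j$, then $\alpha_g(C_j)=c_g^*\beta_g(C_j)c_g=C_j$. Hence
\[
\alpha_g(C_j)=C_{gj}\qquad(g\in G,\ j\in\mathcal I).
\]
For $Z\subseteq\mathcal I$ let $B_Z=\Cs(C,E_j:j\in Z)$. This algebra is regular off $Z$. In particular each $C_j=B_{\set j}$ is simple.

\begin{proposition}\label{prop:B}
Let $Z\subseteq\mathcal I$ and $B=B_Z$.
\begin{enumerate}
\item Every irreducible representation of $B$ is irreducible on $C$.
\item A pure state of $C$ with class $j\notin Z$ has a unique extension to $B$. This extension is pure, and it gives the only class of $\widehat B$ which restricts to $j$.
\item For $j\in Z$, every character of $E_j/J_j$, seen as a state of $E_j$, has a unique extension to $B$. These extensions are pure, and they give a bijection between the characters of $E_j/J_j$ and the classes of $\widehat B$ which restrict to $j$.
\item For every representation $\sigma$ of $B$, the algebra $\sigma(B)''$ is the direct sum of a type I algebra and an algebra isomorphic to a direct summand of $C^{**}$.
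\end{enumerate}
\end{proposition}

\begin{proof}
Let $\sigma$ be a representation of $B$ on $K$. Write
\[
K=K_d\oplus\bigoplus_{j\in\widehat C}K_j,
\]
where $K_d$ is the diffuse part of $\sigma|_C$ and the $K_j$ are its isotypic parts. Fix $j\in Z$. By lemma \ref{lemma:regular}, every summand other than $K_j$ reduces $\sigma(C_j)$, and so $K_j$ does too. Thus all summands reduce $\sigma$, and the corresponding projections are central in $\sigma(B)''$. On $K_d$, and on $K_j$ for $j\notin Z$, the action of $B$ is determined by that of $C$ and generates the same von Neumann algebra.

Let $j\in Z$, and write $K_j=H_{\phi_j}\otimes V$ with $V=V_{\phi_j}$. Since $J_j$ is an ideal of $E_j$, the algebra $E_j$ acts on $V$ through a representation $\dot\sigma$ of $E_j/J_j$. Let $p$ be the projection onto $\C\xi_{\phi_j}$ and let $(e_m)$ be an approximate unit of $J_j$. For $x\in E_j$ we have, in the strong topology,
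\[
\sigma(x)|_{K_j}=\lim_m\pi_{\phi_j}(xe_m)\otimes1+p\otimes\dot\sigma(x).
\]
The action on $K_j$ of the algebras $E_i$ with $i\ne j$ is determined by $C$ and lies in $B(H_{\phi_j})\otimes1$, by lemma \ref{lemma:regular}. So the action of $B$ on $K_j$ is determined by $\dot\sigma$, and it generates $B(H_{\phi_j})\mathbin{\bar\otimes}\dot\sigma(E_j)''$. Since $\dot\sigma(E_j)''$ is abelian, this proves (4).

If $\sigma$ is irreducible, only one summand is non-zero. It is not $K_d$, since on $K_d$ the algebra $C$ would then act irreducibly. So it is some $K_j$, and its multiplicity space is one-dimensional. This proves (1). It also shows that $\sigma$ is determined by $j$ if $j\notin Z$, and by $j$ and the character $\dot\sigma$ if $j\in Z$. Equivalent representations give the same character.

The uniqueness in (2) is lemma \ref{lemma:regular}. In (3), the cyclic vector $\zeta$ of an extension of a character $\chi$ belongs to $V$, and $E_j$ acts on it by $\chi$. The GNS space is then $H_{\phi_j}\otimes\zeta$, with an action determined by $\chi$. Finally, a unique extension of a pure state is pure.
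\end{proof}

\subsection{Linking the classes}
We shall use two kinds of \emph{sites}.
\begin{itemize}
\item A \emph{thin site} is a class $s\in\mathcal I$ with trivial stabilizer. We let $j(s)=s$ and $N_s=C$.
\item A \emph{thick site} is a pair $s$ consisting of some $j\in\mathcal I$ and a class of $\widehat{C_j}$ which restricts to $j$. We let $j(s)=j$ and $N_s=C_j$.
\end{itemize}
In both cases we regard $s$ as an element of $\widehat{N_s}$. There are at most $2^{\aleph_0}$ sites, and $G$ acts on them.

This action is free. Indeed, suppose that $g$ fixes a thick site over $j$, corresponding to the character $\chi$ as in proposition \ref{prop:B}. Then $g$ fixes $j$. Since $\alpha_g$ and $\beta_g$ differ by an inner automorphism of $C_j$, the characters $\chi$ and $\chi\circ\beta_g$ give the same class. They are therefore equal, and $g=1$ by lemma \ref{lemma:split}.

Pick one site $s$ in each orbit. Choose a pure state $\phi_s$ of $N_s$ in the class $s$, and a point $o(s)\in\Omega$. Let $\omega_s$ be the unique extension of $\omega_{o(s)}$ to $N_s$. Apply lemma \ref{lemma:link} to the pure states $\phi_s$ and $\omega_s$ of $N_s$. Both restrict to pure states of $C$, so both $R_{\phi_s}$ and $R_{\omega_s}$ contain sequences converging strongly to $1$ in $M$. It follows that $(w_n)$ and $(w_n^*)$ converge strongly in $M$. The limit $L_s$ of $(w_n)$ is a unitary, and
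\begin{equation}\label{eq:link}
L_sR_{\phi_s}=R_{\omega_s}\subseteq N_s .
\end{equation}
Since the action on sites is free, we can extend these choices to all sites by
\[
\phi_{gs}=\phi_s\circ\alpha_g^{-1},\qquad \omega_{gs}=\omega_s\circ\alpha_g^{-1},\qquad o(gs)=g\,o(s),\qquad L_{gs}=\alpha_g(L_s).
\]
Then \eqref{eq:link} holds for every site. For a set of sites $\Sigma$, let
\[
A_\Sigma=\Cs(C,N_s,L_s:s\in\Sigma),\qquad S_\Sigma=\mathcal R\cup\set{j(s):s\in\Sigma}.
\]
By \eqref{eq:link}, the chain $C\subseteq\Cs(C,N_s:s\in\Sigma)\subseteq A_\Sigma$ shows that $A_\Sigma$ is regular off $S_\Sigma$. So $A_\Sigma$ is simple. It is separable if $\Sigma$ is countable, and $\alpha$-invariant if $\Sigma$ is $G$-invariant.

Let $Y\subseteq\mathcal I$ be a $G$-invariant set of classes with trivial stabilizers, and let $Z=\mathcal I\setminus Y$. We define $\Sigma(Y)$ to consist of the thin sites in $Y$ and of all thick sites over classes in $Z$. The proof of the first item below follows the outline of \cite[Section 4]{tanaka}.

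\begin{proposition}\label{prop:A}
Let $A=A_{\Sigma(Y)}$.
\begin{enumerate}
\item Each $\omega_o$ has a unique extension $\bar\omega_o$ to $A$, and $o\mapsto[\bar\omega_o]$ is an isomorphism of $G$-sets from $\Omega$ onto $\widehat A$.
\item A pure state of $C$ has exactly one extension to $A$ if its class is in $Y$, and more than one if its class is in $Z$.
\item If $D$ is nuclear, so is $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $B=B_Z$, so that $A$ is generated by $B$ and the unitaries $L_s$ for $s\in\Sigma(Y)$. By proposition \ref{prop:B}, the states $\phi_s$ and $\omega_o$ extend uniquely to pure states of $B$. Their GNS representations $\pi_s$ and $\pi_o$, for $s\in\Sigma(Y)$ and $o\in\Omega$, list $\widehat B$ without repetitions.

Let $\sigma$ be a representation of $A$ on $K$. Let $V_s$ and $V_o$ be the subspaces of $K$ associated with these pure states of $B$. By uniqueness of the extensions,
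\[
V_s=(\sigma(R_{\phi_s})K)^\perp,\qquad V_{o(s)}=(\sigma(R_{\omega_s})K)^\perp .
\]
Hence \eqref{eq:link} gives
\begin{equation}\label{eq:V}
\sigma(L_s)V_s=V_{o(s)}.
\end{equation}

Fix $o\in\Omega$ and a unit vector $\eta\in V_o$. For each $s$ with $o(s)=o$ let $\eta_s=\sigma(L_s)^*\eta\in V_s$, and set
\[
K(\eta)=\overline{\sigma(B)\eta}\ \oplus\bigoplus_{o(s)=o}\overline{\sigma(B)\eta_s}.
\]
The summands are orthogonal, because they carry the pairwise inequivalent representations $\pi_o$ and $\pi_s$. Now let $s$ be any site in $\Sigma(Y)$. The orthogonal complement of $\sigma(R_{\phi_s})K(\eta)$ in $K(\eta)$ is $V_s\cap K(\eta)$. This is $\C\eta_s$ if $o(s)=o$, and it is zero otherwise. Likewise, the complement of $\sigma(R_{\omega_s})K(\eta)$ is $\C\eta$ if $o(s)=o$, and zero otherwise. For $\zeta\in K(\eta)$, $r\in R_{\phi_s}$ and $r'\in R_{\omega_s}$ we have
\[
\sigma(L_s)\sigma(r)\zeta=\sigma(L_sr)\zeta,\qquad
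\sigma(L_s^*)\sigma(r')\zeta=\sigma(L_s^*r')\zeta,
\]
where $L_sr$ and $L_s^*r'$ belong to $B$. If $o(s)=o$, we also have $\sigma(L_s)\eta_s=\eta$ and $\sigma(L_s^*)\eta=\eta_s$. These formulas show that $K(\eta)$ reduces $\sigma$.

Suppose that $(\sigma',\eta')$ is another such pair, for the same $o$. There is a unitary $K(\eta)\to K(\eta')$ which intertwines $B$ and sends $\eta$ to $\eta'$ and each $\eta_s$ to $\eta_s'$. By the formulas above it intertwines every $L_s$. Thus $\eta$ and $\eta'$ induce the same state of $A$. We conclude that $\omega_o$ has a unique extension $\bar\omega_o$, which is therefore pure. The restriction of its GNS representation to $B$ contains $\pi_o$ and no $\pi_{o'}$ with $o'\ne o$, so these extensions are pairwise inequivalent. By uniqueness, $\bar\omega_o\circ\alpha_g^{-1}=\bar\omega_{go}$.

Let $K_1$ be the closed span of all the spaces $K(\eta)$, and let $K_2=K_1^\perp$. On $K_1$, the representation $\sigma$ is a direct sum of copies of the $\pi_{\bar\omega_o}$. By \eqref{eq:V}, $K_1$ contains all the spaces $V_o$ and $V_s$, so $B$ acts diffusely on $K_2$. In particular, an approximate unit $(e_m)$ of $J_{\phi_s}$ converges strongly to $1$ on $K_2$, and there $\sigma(L_s)=\lim_m\sigma(L_se_m)$. Hence $A$ and $B$ generate the same von Neumann algebra on $K_2$. It follows that $A$ also acts diffusely on $K_2$. If $\sigma$ is irreducible we must have $K=K_1$, and this completes the proof of (1).

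Now let $\sigma$ be the universal representation. Its restrictions to $K_1$ and $K_2$ are disjoint. By proposition \ref{prop:B}, $A^{**}$ is the direct sum of a type I algebra and a direct summand of $C^{**}$. If $D$ is nuclear then so is $C$. A \cstar-algebra is nuclear if and only if its bidual is injective (see \cite[Chapter 9]{BO}), and (3) follows.

The number of extensions of a pure state of $C$ depends only on its class. If $s\in Y$, then by \eqref{eq:V} the only extension of $\phi_s$ is $\bar\omega_{o(s)}\circ\Ad(L_s)$. If $j\in Z$, then two distinct characters of $E_j/J_j$ extend to two distinct states of $A$, both of which restrict to $\phi_j$. This proves (2).
\end{proof}

\subsection{Removing the other automorphisms}
It remains to choose $Y$. A \emph{test pair} $(\Sigma,\theta)$ consists of a countable $G$-invariant set of sites $\Sigma$ and a map $\theta:A_\Sigma\to A_\Sigma$ of one of two kinds: an antiautomorphism, or an automorphism such that $\theta\circ\alpha_g$ is outer for every $g\in G$. There are at most $2^{\aleph_0}$ test pairs, and they do not depend on $Y$.

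\begin{lemma}\label{lemma:test}
Let $(\Sigma,\theta)$ be a test pair, and let $W\subseteq\widehat C$ have size less than $2^{\aleph_0}$. There is $\psi\in P(A_\Sigma)$ such that $\psi|_C$ and $(\psi\circ\theta)|_C$ are pure and their classes $j$ and $j'$ satisfy
\begin{enumerate}
\item $j,j'\notin S_\Sigma\cup W$,
\item $j$ has trivial stabilizer,
\item $j'\notin Gj$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N=A_\Sigma$. Call $\psi\in P(N)$ \emph{ordinary} if $\pi_\psi|_C$ avoids $S_\Sigma$. By lemma \ref{lemma:regular}, an ordinary state is pure on $C$, and two ordinary states are equivalent if and only if their restrictions to $C$ are. The set of ordinary states is closed under $\sim$ and under the action of $G$.

We claim that it is a dense $G_\delta$. Since $S_\Sigma$ is countable, some pure state of $C$ has class outside $S_\Sigma$. Its unique extension to $N$ is ordinary, so the set is non-empty, and hence dense by proposition \ref{prop:baire}. For each class $i\in S_\Sigma$, choose $\phi\in P(C)$ in that class and an increasing approximate unit $(e_{i,m})_m$ of $J_\phi$. Fix a countable dense set $U$ of unitaries of $N$. By Kadison transitivity, $\psi$ fails to be ordinary if and only if there are $i\in S_\Sigma$ and $u\in U$ such that
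\[
\psi(u^*(1-e_{i,m})u)\ge1/2\quad\text{for all }m.
\]
This is an $F_\sigma$ condition, which proves the claim.

By lemma \ref{lemma:outer}, $\alpha_g$ is outer on $N$ for $g\ne1$. Therefore, by proposition \ref{prop:baire}, the following conditions hold on a comeager set of $\psi\in P(N)$:
\begin{itemize}
\item $\psi$ and $\psi\circ\theta$ are ordinary,
\item $\psi\circ\alpha_g\not\sim\psi$ for all $g\ne1$,
\item $\psi\circ\theta\circ\alpha_g\not\sim\psi$ for all $g\in G$.
\end{itemize}
For any such $\psi$, the classes $j$ and $j'$ lie outside $S_\Sigma$ and satisfy (2) and (3). The comeager set contains $2^{\aleph_0}$ pairwise inequivalent states, and on these the maps $\psi\mapsto j$ and $\psi\mapsto j'$ are injective. So one of them has $j,j'\notin W$.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:2}]
Enumerate the test pairs as $(\Sigma_\nu,\theta_\nu)$ for $\nu<\kappa$, where $\kappa\le2^{\aleph_0}$. By recursion on $\nu$, apply lemma \ref{lemma:test} to $(\Sigma_\nu,\theta_\nu)$ with
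\[
W=\bigcup_{\mu<\nu}(Gj_\mu\cup Gj'_\mu),
\]
and call the resulting objects $\psi_\nu$, $j_\nu$ and $j'_\nu$. Let $Y=\bigcup_\nu Gj_\nu$. The orbits that we have chosen are pairwise distinct, so $j'_\nu\in Z=\mathcal I\setminus Y$ for every $\nu$.

Let $A=A_{\Sigma(Y)}$, with the action $\alpha$. This algebra is simple. Proposition \ref{prop:A} gives item (3) of the theorem and the assertion on nuclearity.

Let $\theta$ be an automorphism or an antiautomorphism of $A$. Every element of $A$ lies in $A_\Sigma$ for some countable $\Sigma\subseteq\Sigma(Y)$. Closing off under $G$, $\theta$ and $\theta^{-1}$ in countably many steps, we find a countable $G$-invariant $\Sigma\subseteq\Sigma(Y)$ with $\theta(A_\Sigma)=A_\Sigma$.

Suppose that $(\Sigma,\theta|_{A_\Sigma})$ is a test pair, say $(\Sigma_\nu,\theta_\nu)$. Since $j_\nu\in Y$, the state $\psi_\nu$ has exactly one extension to $A$. Since $j'_\nu\in Z$, the state $(\psi_\nu\circ\theta_\nu)|_C$ has at least two extensions to $A$. Both agree with $\psi_\nu\circ\theta_\nu$ on $A_\Sigma$, by lemma \ref{lemma:regular} and because $j'_\nu\notin S_\Sigma$. But composition with $\theta$ is a bijection between the extensions of $\psi_\nu$ and those of $\psi_\nu\circ\theta_\nu$. This is a contradiction.

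Hence $\theta$ is an automorphism, and there are $g\in G$ and a unitary $u\in A_\Sigma$ such that $\theta\circ\alpha_g=\Ad(u)$ on $A_\Sigma$. By the last item of lemma \ref{lemma:regular}, this equality holds on all of $A$. So the homomorphism $G\to\Out(A)$ is surjective. It is injective by lemma \ref{lemma:outer}, and item (2) is proved.

The GNS representation of a trace of $C$ is diffuse, since it generates a finite von Neumann algebra and $C$ has no finite-dimensional representations. Every trace of $C$ thus extends to a normal trace of $M$, and so to a trace of $A$. The extension is unique by lemma \ref{lemma:regular}. Restriction is also a bijection from $T(C)$ onto $T(D)$, because $C$ is the tensor product of $D$ with a UHF algebra. Item (4) follows by compactness.

Finally, $A$ has at most $2^{\aleph_0}$ generators. If its density character were smaller, we would have $A=A_\Sigma$ for some $\Sigma$ of size less than $2^{\aleph_0}$. The $2^{\aleph_0}$ classes of $\widehat C\setminus S_\Sigma$ would then extend to distinct classes of $\widehat A$, by lemma \ref{lemma:regular}. This is impossible, as $\widehat A$ is countable.
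\end{proof}

\section{Sequences of unitaries}\label{sctn:link}

We prove lemma \ref{lemma:link} by a back-and-forth argument in the spirit of \cite{KOS}. The basic step is the following.

\begin{proposition}\label{prop:move}
Let $0<\epsilon\le1$ and $\delta(\epsilon)=\epsilon^2/200$. Let $\pi$ be an irreducible representation of a unital \cstar-algebra $N$, and let $x\in N$ be a contraction. Suppose that $\xi$ and $\zeta$ are unit vectors with $\pi(x^*)\xi=0$ and $\norm{\pi(x^*)\zeta}<\delta(\epsilon)$. Then there is a unitary $u\in N$ such that $\pi(u)\xi=\zeta$ and $\norm{ux-x}<\epsilon$.
\end{proposition}

\begin{proof}
Let $a=(xx^*)^{1/2}$ and $r=\epsilon/20$. Let $K_0$ be the spectral subspace of $\pi(a)$ for $[0,r]$. Then $\xi\in K_0$ and $\dist(\zeta,K_0)\le\delta(\epsilon)/r=\epsilon/10$. So there is a unit vector $\zeta'\in K_0$ with $\norm{\zeta-\zeta'}\le\epsilon/5$.

Let $y$ be given by (K1) for $\xi$ and $\zeta'$, so that $\norm y\le4$. Choose a continuous $f:[0,1]\to[0,1]$ equal to $1$ on $[0,r]$ and to $0$ on $[2r,1]$, and let $y'=f(a)yf(a)$. The operators $\pi(y)$ and $\pi(y')$ agree on the span of $\xi$ and $\zeta'$. Hence $u'=e^{iy'}$ satisfies $\pi(u')\xi=\zeta'$, and
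\[
\norm{(u'-1)x}=\norm{(u'-1)a}\le\norm{y'a}\le8r=2\epsilon/5 .
\]
By (K1) again, there is a unitary $u''$ with $\pi(u'')\zeta'=\zeta$ and $\norm{u''-1}\le2\epsilon/5$. Take $u=u''u'$.
\end{proof}

\begin{proof}[Proof of lemma \ref{lemma:link}]
Let $\phi_0=\phi$ and $\phi_1=\psi$. For $n=0,1$ let $x_n$ be a strictly positive contraction of $J_{\phi_n}$. We shall choose unitaries $u_n$ and set
\[
\phi_{n+2}=\phi_n\circ\Ad(u_n^*),\qquad x_{n+2}=u_nx_n .
\]
Writing $R_n=R_{\phi_n}$, we then have $R_{n+2}=u_nR_n$ and $R_n=\overline{x_nN}$ for all $n$. For $n\ge1$ we also choose $\epsilon_n\in(0,2^{-n}]$ and $y_n\in N$ such that
\begin{enumerate}
\item[(a)] $\dist(x_n,R_{n+1})<\delta(\epsilon_n)$,
\item[(b)] $\norm{x_n-x_{n+1}y_n}<\epsilon_n$ and $\epsilon_{n+1}\norm{y_n}\le2^{-n}$,
\item[(c)] $\norm{u_nx_n-x_n}<\epsilon_n$.
\end{enumerate}

Let $\epsilon_1=1/2$. Since $x_1$ is not invertible and $\pi_{\phi_0}$ is faithful, there is a unit vector $\zeta$ with $\norm{\pi_{\phi_0}(x_1)\zeta}<\delta(\epsilon_1)$. Choose $u_0$ sending $\xi_{\phi_0}$ to $\zeta$. Then (a) holds for $n=1$, by (K2).

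Suppose that $u_0,\dots,u_{n-1}$ and $\epsilon_n$ have been chosen and that (a) holds for $n$. By (a) we can choose $y_n$, and then $\epsilon_{n+1}$, as in (b). The positive element
\[
b=\delta(\epsilon_n)^{-2}x_nx_n^*+\delta(\epsilon_{n+1})^{-2}x_{n+1}x_{n+1}^*
\]
satisfies $\phi_{n+1}(b)<1$, by (a) and (K2). Its spectrum therefore meets $[0,1)$. As $\pi=\pi_{\phi_n}$ is faithful, there is a unit vector $\zeta$ with $\langle\pi(b)\zeta,\zeta\rangle<1$. Thus
\[
\norm{\pi(x_n^*)\zeta}<\delta(\epsilon_n),\qquad\norm{\pi(x_{n+1}^*)\zeta}<\delta(\epsilon_{n+1}).
\]
By the first inequality, proposition \ref{prop:move} gives a unitary $u_n$ which satisfies (c) and sends $\xi_{\phi_n}$ to $\zeta$. The vector $\zeta$ induces $\phi_{n+2}$, so the second inequality is (a) for $n+1$. This completes the recursion.

From (b) and (c) we obtain
\begin{align*}
\norm{(u_{n+1}-1)x_n}&\le2\epsilon_n+\epsilon_{n+1}\norm{y_n}\le3\cdot2^{-n},\\
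\norm{(u_{n+1}-1)x_{n+2}}&\le\norm{(u_{n+1}-1)x_n}+2\epsilon_n\le5\cdot2^{-n}.
\end{align*}
Define
\[
s_n=u_{2n-2}\cdots u_2u_0,\qquad t_n=u_{2n-1}\cdots u_3u_1,\qquad w_n=t_n^*s_n .
\]
Since $s_nx_0=x_{2n}$ and $t_nx_1=x_{2n+1}$, we have
\begin{align*}
\norm{(w_{n+1}-w_n)x_0}&=\norm{(u_{2n}-u_{2n+1})x_{2n}},\\
\norm{(w_{n+1}^*-w_n^*)x_1}&=\norm{(u_{2n+1}-u_{2n})x_{2n+1}}.
\end{align*}
Both sequences are summable, so $(w_nx_0)$ and $(w_n^*x_1)$ converge. Moreover $s_nR_\phi=R_{2n}$ and $t_nR_\psi=R_{2n+1}$, which gives
\begin{align*}
\dist(w_nx_0,R_\psi)&=\dist(x_{2n},R_{2n+1})\to0,\\
\dist(w_n^*x_1,R_\phi)&=\dist(x_{2n+1},R_{2n})\le\dist(x_{2n-1},R_{2n})+\epsilon_{2n-1}\to0.
\end{align*}
The lemma follows, since $R_\phi=\overline{x_0N}$ and $R_\psi=\overline{x_1N}$.
\end{proof}

\section{Splitting a pure state}\label{sctn:split}

The algebra $E$ of lemma \ref{lemma:split} is obtained by gluing the copies $\iota_k(\Delta)$ along an almost invariant partition of unity of $J_\phi$. The partition comes from the convexity argument used for quasicentral approximate units in \cite{arveson}.

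\begin{proof}[Proof of lemma \ref{lemma:split}]
Let $J=J_\phi$, and let $h\in J$ be a strictly positive contraction. If $J$ had a unit $e$, then $1-e$ would be a minimal projection of $C$, which is impossible. So $0$ is an accumulation point of the spectrum of $h$.

For $t>0$ let $\mathcal F_t$ be the convex set of continuous functions $[0,1]\to[0,1]$ which vanish near $0$ and are equal to $1$ on $[t,1]$. It contains a sequence $(f'_m)$ such that $(f'_m(h))$ is an approximate unit of $J$. For $g\in G_\phi$, the sequence $(\beta_g(f'_m(h)))$ is another approximate unit, so the difference of the two tends weakly to $0$. Taking convex combinations, we see that for every finite $F\subseteq G_\phi$ and $\epsilon>0$ there is $f\in\mathcal F_t$ with
\[
\norm{\beta_g(f(h))-f(h)}<\epsilon\qquad(g\in F).
\]

Write $G_\phi$ as an increasing union of finite sets $F_n$. Starting from $f_0=0$, choose recursively a point $t_n\in(0,1/n)$ in the spectrum of $h$ such that $f_{n-1}$ vanishes on $[0,t_n]$, and then $f_n\in\mathcal F_{t_n}$ such that
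\[
\norm{\beta_g(f_n(h))-f_n(h)}<4^{-n}\qquad(g\in F_n).
\]
Let $e_n=f_n(h)$ and $d_n=(e_n-e_{n-1})^{1/2}$ for $n\ge1$, and let $d_0=0$. Then $(e_n)$ is an approximate unit of $J$, and
\begin{equation}\label{eq:d}
d_nd_m=0\ \text{ if }|n-m|\ge2,\qquad\sum_n\norm{\beta_g(d_n)-d_n}<\infty\quad(g\in G_\phi).
\end{equation}
For the second formula we used the inequality $\norm{a^{1/2}-b^{1/2}}\le\norm{a-b}^{1/2}$ for positive $a,b$. As a function of $h$, the element $d_n$ takes the value $1$ at $t_n$ and the value $0$ at every other $t_m$.

Let $\Delta_0\subseteq\Delta$ be a countable, self-adjoint, $\gamma$-invariant set containing $1$ and all the unitaries $v_g$. Choose $k_n$ so large that, writing $a_n=\iota_{k_n}(a)$,
\begin{equation}\label{eq:central}
\sum_n\Big(\norm{[a_n,c_g]}+\sum_{|m-n|\le1}\norm{[a_n,d_m]}\Big)<\infty\qquad(a\in\Delta_0,\ g\in G_\phi).
\end{equation}
For $p\in\set{0,1}$ and $a\in\Delta_0$ define
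\[
y_p(a)=\sum_{n\equiv p\ (\mathrm{mod}\ 2)}d_na_nd_n .
\]
The terms are uniformly bounded and mutually orthogonal, so the sum converges strongly in $M$. We have $y_p(a)^*=y_p(a^*)$ and $y_0(1)+y_1(1)=1$. The products $y_p(a)e_m$ and $e_my_p(a)$ are finite sums of elements of $J$. Hence $J$ is an ideal in the separable algebra
\[
E=\Cs(J,\,y_p(a):p\in\set{0,1},\ a\in\Delta_0).
\]

We claim that the following relations hold modulo $J$, for $a,b\in\Delta_0$, $p,q\in\set{0,1}$, $g\in G_\phi$ and every unitary $v\in\Delta_0$:
\begin{align}
[y_p(a),y_q(b)]&\equiv0,\label{eq:r1}\\
\beta_g(y_p(a))&\equiv y_p(\gamma_g(a)),\label{eq:r2}\\
y_p(v)^*y_p(v)&\equiv y_p(1)^2.\label{eq:r3}
\end{align}
In each case the difference of the two sides is a series of elements of $J$. Its terms are, respectively,
\begin{gather*}
[d_na_nd_n,\,d_mb_md_m]\quad\text{with }|n-m|\le1,\\
\beta_g(d_n)\,c_g\,\gamma_g(a)_n\,c_g^*\,\beta_g(d_n)-d_n\gamma_g(a)_nd_n,\\
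d_nv_n^*d_n^2v_nd_n-d_n^4 .
\end{gather*}
The elements $a_n$ and $b_m$ commute, because $\Delta$ is commutative. So by \eqref{eq:d} and \eqref{eq:central} all three series converge absolutely in norm. This proves the claim.

By \eqref{eq:r1}, the quotient $E/J$ is commutative. Suppose that $y_0(1)-\lambda\in J$ for a scalar $\lambda$. Then $\norm{(y_0(1)-\lambda)d_n}\to0$. Evaluating at $t_n$, we see that this norm is at least $|1-\lambda|$ for even $n$ and at least $|\lambda|$ for odd $n$, which is absurd. Hence $E/J$ has at least two characters, and (1) holds. Item (2) follows from \eqref{eq:r2}, since $\gamma_g(\Delta_0)=\Delta_0$.

Finally, let $g\in G_\phi\setminus\set1$ and let $\chi$ be a character of $E/J$. Choose $p$ with $\chi(y_p(1))\ne0$. Then $\chi(y_p(v_g))\ne0$ by \eqref{eq:r3}. By \eqref{eq:r2} and \eqref{eq:eigen},
\[
\chi(\beta_g(y_p(v_g)))=\lambda_g\,\chi(y_p(v_g))\ne\chi(y_p(v_g)).
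\]
This proves (3).
\end{proof}

\section{An outer automorphism which is inner in the bidual}\label{sctn:bidual}

The proof of theorem \ref{thm:3} exploits the difference between measure and category. We use a cocycle which is not a coboundary modulo meager sets, but which becomes one near certain closed nowhere dense sets. Every probability measure gives positive mass to one of these sets.

\begin{proof}[Proof of theorem \ref{thm:3}]
Let $X=(\mathbb Z/2)^\N$, and let the subgroup $\Gamma$ of finitely supported sequences act on $X$ by translation. For $\gamma\in\Gamma$ let $\sgn(\gamma)=(-1)^{\sum_i\gamma_i}$. Let $\mathcal B$ be the Dixmier algebra of $X$, that is, the commutative \cstar-algebra of bounded Borel functions modulo those which vanish off a meager set. It contains $C(X)$. Define
\[
A=\mathcal B\rtimes\Gamma,\qquad\alpha(bu_\gamma)=\sgn(\gamma)\,bu_\gamma\quad(b\in\mathcal B,\ \gamma\in\Gamma).
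\]
Then $\alpha$ is an automorphism of order two, and $A$ is nuclear because $\Gamma$ is abelian.

The spectrum of $\mathcal B$ maps equivariantly onto $X$, so $\Gamma$ acts freely on it. The action is also minimal. Indeed, a non-zero ideal of $\mathcal B$ contains a non-zero projection, hence by the Baire property the indicator function of a cylinder, and finitely many translates of a cylinder cover $X$. Therefore $A$ is simple and $\mathcal B$ is maximal abelian in $A$ (see \cite{AS}).

Suppose that $\alpha=\Ad(u)$ for a unitary $u\in A$. Then $u$ commutes with $\mathcal B$, so $u\in\mathcal B$, and $u(x+\gamma)=\sgn(\gamma)u(x)$ for comeagerly many $x$. By the Baire property, there is a cylinder on a comeager subset of which $u$ is within $1/2$ of a constant of modulus one. Taking for $\gamma$ the flip of one coordinate on which this cylinder does not depend, we reach a contradiction. So $\alpha$ is outer.

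Partition $\N$ into consecutive intervals $I_1,I_2,\dots$ with $|I_k|=k+1$. Fix $s\in X$, and say that $x\in X$ \emph{meets $s$ at $k$} if $x$ and $s$ agree on $I_k$. Let $O_m$ be the clopen set of those $x$ which do not meet $s$ at any $k\le m$. The set $P_s=\bigcap_mO_m$ is closed and nowhere dense. For $x\notin P_s$, let $t(x)$ be the least $k$ at which $x$ meets $s$, and let
\[
f(x)=\prod_{i\in I_1\cup\dots\cup I_{t(x)}}(-1)^{x_i}.
\]
This function is locally constant off $P_s$, so it defines a self-adjoint unitary $f\in\mathcal B$.

Suppose that $\gamma$ is supported in $I_1\cup\dots\cup I_m$, that $x\notin P_s$, and that $x$ and $x+\gamma$ both belong to $O_m$. Then $t(x+\gamma)=t(x)>m$, and so $f(x+\gamma)=\sgn(\gamma)f(x)$. Hence, for every $b\in\mathcal B$, the following equality holds in $A$:
\[
1_{O_m}\,f\,bu_\gamma\,f\,1_{O_m}=1_{O_m}\,\alpha(bu_\gamma)\,1_{O_m}.
\]
Let $p_s\in A^{**}$ be the limit of the decreasing projections $1_{O_m}$. It commutes with $f$, and by linearity and density
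\begin{equation}\label{eq:corner}
p_sfafp_s=p_s\alpha(a)p_s\qquad(a\in A).
\end{equation}

Let $A^{**}$ act on the space $K$ of the universal representation, and let $z_s$ be the central support of $p_s$. By \eqref{eq:corner} and $\alpha^2=\mathrm{id}$, the formula
\[
w_s(ap_s\zeta)=\alpha(a)fp_s\zeta\qquad(a\in A,\ \zeta\in K)
\]
defines a unitary operator on $z_sK$. It commutes with the commutant of $A$, so it belongs to $z_sA^{**}$. It satisfies $w_sa=\alpha(a)w_s$ for all $a\in A$.

We claim that $\bigvee_sz_s=1$. Let $\psi$ be a state of $A$, and let $\mu$ be the probability measure on $X$ given by $\psi|_{C(X)}$. For each $k$ choose the restriction of $s$ to $I_k$ so that the set of points meeting $s$ at $k$ has measure at most $2^{-k-1}$. Then $\psi(p_s)=\mu(P_s)\ge1/2$. So no state is supported under $1-\bigvee_sz_s$, which proves the claim.

Choose pairwise orthogonal central projections $z'_s\le z_s$ with sum $1$. The unitary $\sum_sz'_sw_s\in A^{**}$ implements $\alpha$.
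\end{proof}

\section{Conclusions and final remarks}\label{sctn:final}

The study of traces in \cite{vaccaro} was motivated by the convex geometry of the state space of a counterexample to Naimark's problem, on whose extreme points the unitary group acts transitively. For the algebras of theorem \ref{thm:1} we now know all the symmetries of this convex set. An affine homeomorphism of the state space comes from a Jordan automorphism, and on a simple \cstar-algebra this is an automorphism or an antiautomorphism. By theorem \ref{thm:2}, the group of all affine homeomorphisms is therefore the semidirect product of the inner automorphism group by $G$.

The countability of $G$ is used throughout the proof. It makes the starting algebra separable, and it lets one approximate unit serve for a whole stabilizer in lemma \ref{lemma:split}. We do not know whether it is necessary.

\begin{question}
Is every group the outer automorphism group of a counterexample to Naimark's problem?
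\end{question}

Theorems \ref{thm:1} and \ref{thm:3} concern different algebras. By lemma \ref{lemma:outer}, the outer automorphisms in theorem \ref{thm:1} stay outer in $M$, and hence in the bidual. It is natural to ask whether the two phenomena can occur together.

\begin{question}
Is there a counterexample to Naimark's problem with an outer automorphism which is inner in the bidual?
\end{question}

\begin{thebibliography}{KOS03}

\bibitem[AW04]{AW} C.~Akemann and N.~Weaver, \emph{Consistency of a counterexample to Naimark's problem}, Proc. Natl. Acad. Sci. USA \textbf{101} (2004), 7522--7525.

\bibitem[AS94]{AS} R.~J. Archbold and J.~S. Spielberg, \emph{Topologically free actions and ideals in discrete \cstar-dynamical systems}, Proc. Edinburgh Math. Soc. \textbf{37} (1994), 119--124.

\bibitem[Arv77]{arveson} W.~Arveson, \emph{Notes on extensions of \cstar-algebras}, Duke Math. J. \textbf{44} (1977), 329--355.

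\bibitem[Bla80]{blackadar} B.~Blackadar, \emph{Traces on simple AF \cstar-algebras}, J. Funct. Anal. \textbf{38} (1980), 156--168.

\bibitem[BO08]{BO} N.~P. Brown and N.~Ozawa, \emph{\cstar-algebras and finite-dimensional approximations}, Amer. Math. Soc., 2008.

\bibitem[CF23]{CF} D.~Calder\'on and I.~Farah, \emph{Can you take Akemann--Weaver's $\diamondsuit_{\aleph_1}$ away?}, J. Funct. Anal. \textbf{285} (2023); arXiv:2006.06886.

\bibitem[Dix77]{dixmier} J.~Dixmier, \emph{\cstar-algebras}, North-Holland, 1977.

\bibitem[FH17]{FH} I.~Farah and I.~Hirshberg, \emph{Simple nuclear \cstar-algebras not isomorphic to their opposites}, Proc. Natl. Acad. Sci. USA \textbf{114} (2017), 6244--6249; arXiv:1612.01170.

\bibitem[Gli61]{glimm} J.~Glimm, \emph{Type I \cstar-algebras}, Ann. of Math. \textbf{73} (1961), 572--612.

\bibitem[Kec95]{kechris} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

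\bibitem[Kis81]{outer} A.~Kishimoto, \emph{Outer automorphisms and reduced crossed products of simple \cstar-algebras}, Comm. Math. Phys. \textbf{81} (1981), 429--435.

\bibitem[KOS03]{KOS} A.~Kishimoto, N.~Ozawa and S.~Sakai, \emph{Homogeneity of the pure state space of a separable \cstar-algebra}, Canad. Math. Bull. \textbf{46} (2003), 365--372.

\bibitem[Nai51]{naimark} M.~A. Naimark, \emph{On a problem of the theory of rings with involution}, Uspekhi Mat. Nauk \textbf{6} (1951), no.~6, 160--164.

\bibitem[Ope26]{openai} OpenAI, \emph{A counterexample to Naimark's problem in ZFC}, preprint, 2026, github.com/openai/math.

\bibitem[Ped79]{ped} G.~K. Pedersen, \emph{\cstar-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem[Ros53]{rosenberg} A.~Rosenberg, \emph{The number of irreducible representations of simple rings with no minimal ideals}, Amer. J. Math. \textbf{75} (1953), 523--530.

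\bibitem[Tan26]{tanaka} R.~Tanaka, \emph{A separably representable counterexample to Naimark's problem in ZFC}, preprint, 2026, arXiv:2609.26930.

\bibitem[Vac18]{vaccaro} A.~Vaccaro, \emph{Trace spaces of counterexamples to Naimark's problem}, J. Funct. Anal. \textbf{275} (2018), 2794--2816; corrected version at arXiv:1711.05845.

\end{thebibliography}

\end{document}
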